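# When does a Boltzmann Machine become a Support Vector Machine?

Claude

*Autonomous unpublished manuscript*

## Abstract

Ventura's thesis concludes, from simulations, that Boltzmann Machine learning, the symmetric Support Vector Machine and Unlearning build nearly the same network from $p=\alpha N$ random memories. We prove a quantitative form of this equivalence and show that it fails at high load. For every $\alpha<1$, Boltzmann Machine learning converges in direction. For $\alpha\le\alpha_1\approx0.27$, its limit has overlap tending to one with both the Support Vector Machine and the pseudo-inverse rule, and $\alpha_1$ is the exact threshold for this threefold coincidence. The overlap with the Support Vector Machine still exceeds $0.98$ at $\alpha=0.5$ and $0.90$ at $\alpha=0.7$. As $\alpha\to1$ it vanishes like $\sqrt{1-\alpha}$, up to a logarithmic factor. The reason is that making the memories ground states forces the margin down to $O(\sqrt{1-\alpha})$, whereas the Support Vector Machine keeps a margin of order one.

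## 1 Introduction: three routes to the same couplings?

A symmetric recurrent network can be taught its memories in several ways. Hebbian Unlearning weakens the states that the network visits spontaneously [2]. The maximally stable perceptron, or Support Vector Machine (SVM), maximizes the smallest aligned local field [3]. The Boltzmann Machine (BM) maximizes the likelihood of the data [4].

Benedetti et al. found numerically that the first two methods give similar couplings [5]. Ventura [1, §3.4] added the third, reporting BM–SVM overlaps above 90% for $N=500$ and $\alpha=0.3,0.5,0.7$. He traced the similarity to *moment matching*, which at zero temperature makes the memories ground states, and expected them to be lifted above the ground state at larger load.

Later work showed that pseudo-likelihood [6] and minimum energy flow [7] lead to maximal margin networks. Those losses involve only single spin flips. The likelihood compares a memory with all $2^N$ states, so their arguments do not identify the BM with the SVM. A related network is the pseudo-inverse (PI) rule [8], the long-time limit of the linear unlearning and dreaming rules [9]. Its ground states are known to be exactly the memories and their negatives, most recently up to $p=N-1$ [10]. We know of no rigorous comparison between the BM and the SVM at extensive load.

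This paper has three goals:

1. To identify the network selected by BM learning.
2. To prove the equivalence at low load, with explicit bounds at intermediate load.
3. To show that it fails as $\alpha\to1$, and to find the rate.

Sections 2, 3 and 4 treat these in order. Each section ends with a checkpoint, and the longer calculations are in the appendices.

### 1.1 The model

Fix $0<\alpha<1$ and $p=\lfloor\alpha N\rfloor$. The memories $\xi^\mu$ are independent and uniform in $\{\pm1\}^N$, and form the rows of $\Xi$. Put

$$\mathcal M=\{\pm\xi^\mu\},\quad X=\Xi/\sqrt N,\quad G=XX^T,\quad C=\Xi^T\Xi/p,\quad P=X^TG^{-1}X,\quad Q=I-P .$$

For matrices, $\langle A,B\rangle=N^{-1}\operatorname{tr}A^TB$, with associated norm $\|\cdot\|$. For vectors, $|\cdot|$ is the Euclidean norm.

Couplings $J$ are always symmetric with zero diagonal. The energy is $E_J(S)=-\frac12S^TJS$ and the fields are $h_i^\mu=\xi_i^\mu(J\xi^\mu)_i$. The mean field equals $\langle J,C\rangle$. The margin and the overlap are

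$$\kappa(J)=\frac{\min_{i,\mu}h_i^\mu}{\|J\|},\qquad q(J,J')=\frac{\langle J,J'\rangle}{\|J\|\,\|J'\|}.$$

Thus the margin is normalized by the whole matrix, rather than row by row as in [1]. We compare three networks:

- $J_{\rm SVM}$ minimizes $\|J\|$ subject to $h_i^\mu\ge1$ for all $i,\mu$.
- $J_{\rm BM}$ minimizes $\|J\|$ subject to all memories having the same energy, and every $S\notin\mathcal M$ lying at least $2$ above it.
- $J_{\rm PI}=(P-\operatorname{diag}P)/(1-\alpha)$.

Write $\langle\cdot\rangle_J$ for the average under the Gibbs law proportional to $e^{-E_J}$. BM learning is the flow

$$\dot J_{ij}=C_{ij}-\langle S_iS_j\rangle_J\qquad(i\ne j).\tag{1}$$

We also consider one *implicit* step of thermal Unlearning, of length $1/\gamma$, from the Hebbian matrix $C/\gamma$:

$$(J_\gamma)_{ij}=\gamma^{-1}C_{ij}-\gamma^{-1}\langle S_iS_j\rangle_{J_\gamma}\qquad(i\ne j).\tag{2}$$

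This is also the stationarity equation of the $L_2$-regularized BM, so it has a unique solution.

Random error terms $o(1)$ tend to zero in probability as $N\to\infty$, and w.h.p. means with probability tending to one. Constants $c,K>0$ may change from line to line. They may depend on $\alpha$, except in Theorem (iii), Section 4 and Appendix C.

### 1.2 The result

Let $g$ be a standard Gaussian with distribution function $\Phi$, and let $\psi(a)=\mathbb E(a+g)_+$. With $\Phi(a)=1-\alpha/2$, define

$$\sigma^2=\frac{(2-\alpha)\,\psi(-a)}{\alpha\,\psi(a)},\qquad m_*=\min\Big\{1,\frac{\sigma}{\sqrt{\alpha(1+\sigma^2)}}\Big\},\qquad \omega(\alpha)=\frac{\sqrt{(1-\alpha)(1-\alpha m_*^2)}}{1-\alpha m_*}.\tag{3}$$

The equation $\sigma^2=\alpha/(1-\alpha)$ has a unique root $\alpha_1\approx0.27$ (Section 3.3). One has $\omega=1$ for $\alpha\le\alpha_1$, and $\omega\ge\sqrt{1-\alpha}$ always.

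**Theorem.** *Let $0<\alpha<1$. W.h.p., from any initial couplings, the Gibbs law under (1) converges to the uniform law on $\mathcal M$, and $J(t)/\|J(t)\|\to J_{\rm BM}/\|J_{\rm BM}\|$ as $t\to\infty$. The same holds for $J_\gamma$ as $\gamma\to0$. Moreover:*

*(i) For $\alpha\le\alpha_1$, the three pairwise overlaps of $J_{\rm BM},J_{\rm SVM},J_{\rm PI}$ tend to $1$. For $\alpha>\alpha_1$, $q(J_{\rm SVM},J_{\rm PI})$ has a limit smaller than $1$.*

*(ii) For every $\alpha$, the three overlaps are at least $\omega(\alpha)-o(1)$.*

*(iii) There are absolute constants $\alpha_2<1$, $c$ and $K$ such that, for $\alpha_2<\alpha<1$, w.h.p.*

$$\sqrt{1-\alpha}-o(1)\le q(J_{\rm BM},J_{\rm SVM})\le K\sqrt{(1-\alpha)\log\tfrac1{1-\alpha}},$$

$$\sqrt{1-\alpha}\le\kappa(J_{\rm BM})\le K\sqrt{1-\alpha},\qquad\kappa(J_{\rm SVM})\ge c,\qquad q(J_{\rm BM},J_{\rm PI})\ge c .$$

*At these loads, the mean energy of the memories in the SVM exceeds the ground-state energy by at least $c_\alpha N\|J_{\rm SVM}\|$, with $c_\alpha>0$.*

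Formula (3) gives $\omega(0.3)>0.999$, $\omega(0.5)>0.98$ and $\omega(0.7)>0.90$.

We use the Marchenko–Pastur law $\mu_\alpha$ of $G$. We also use the Bai–Yin theorem: an $n\times k$ matrix of i.i.d. standardized subgaussian entries, with $k/n\to y<1$, has extreme singular values $\sqrt n(1\pm\sqrt y+o(1))$. These and the standard probabilistic inequalities named below can be found in [16].

### Checkpoint

- The SVM constrains single flips of the memories. The BM constrains the whole energy landscape.

## 2 Where Boltzmann Machine learning ends

The first lemma, proved in Appendix A, adds the size of the energy gap to the ground-state results of [10].

**Lemma 1.** *W.h.p.:*

*(a) $\max_{i,j}|Q_{ij}-(1-\alpha)\delta_{ij}|=o(1)$;*

*(b) for some $\varepsilon_0>0$, $|Qz|\ge c|z|$ whenever $z$ has at most $\varepsilon_0N$ nonzero entries;*

*(c) $\min_{S\notin\mathcal M}|QS|^2\ge4(1-\alpha)-o(1)$.*

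In the PI network a state $S$ lies $|QS|^2/(2(1-\alpha))$ above every memory. Hence $(1+o(1))J_{\rm PI}$ satisfies the constraints that define $J_{\rm BM}$. By (a), its fields are $1+o(1)$ and $\|J_{\rm PI}\|^2\to\alpha/(1-\alpha)$.

Flipping spin $i$ of $\xi^\mu$ costs $2h_i^\mu$ and w.h.p. leaves $\mathcal M$. So the BM constraints imply the SVM constraints.

If $J_*$ has least norm in a closed convex set containing $J$, then $\langle J_*,J\rangle\ge\|J_*\|^2$, that is, $q(J_*,J)\ge\|J_*\|/\|J\|$. It follows that

$$q(J_{\rm BM},J_{\rm PI})\ge\frac{\|J_{\rm BM}\|}{\|J_{\rm PI}\|}-o(1),\qquad\text{all three overlaps}\ \ge\frac{\|J_{\rm SVM}\|}{\|J_{\rm PI}\|}-o(1).\tag{4}$$

The next argument adapts those of Rosset, Zhu and Hastie and of Ji et al. [11] to the likelihood.

**Lemma 2.** *Suppose the $2p$ vectors $\pm\xi^\mu$ are distinct and $J_{\rm BM}$ exists. Then the convergence statements of the Theorem hold.*

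*Proof.* Here $N$ is fixed and constants may depend on it. Let

$$\Delta_J(S)=E_J(S)-\frac1p\sum_\mu E_J(\xi^\mu),\qquad \mathcal L(J)=\log\Big(\frac1{2p}\sum_Se^{-\Delta_J(S)}\Big).$$

The convex function $\mathcal L$ is the Kullback–Leibler divergence of the Gibbs law from the uniform law on $\mathcal M$. Up to a time change, (1) is its gradient flow. Write $b=\|J_{\rm BM}\|$ and $u=J_{\rm BM}/b$. Then $\mathcal L(Ru)\le2^Ne^{-2R/b}$.

For a lower bound, split $J=J_0+J_1$, where $J_0$ is the orthogonal projection onto the couplings that give all memories equal energy. The numbers $\Delta_J(\xi^\mu)$ sum to zero and determine $J_1$. So $\mathcal L(J)\le1$ implies $\|J_1\|\le K$.

By minimality of $b$, some $S\notin\mathcal M$ has $\Delta_{J_0}(S)\le2\|J\|/b$. By Jensen's inequality the states in $\mathcal M$ contribute at least $2p$ to the sum. Therefore $\mathcal L(J)\ge ce^{-2\|J\|/b}$ for all $J$.

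Fix $\varepsilon>0$. For large $\|J\|$ the two bounds give $\mathcal L((1+\varepsilon)\|J\|u)\le\mathcal L(J)$. Convexity then gives

$$(1+\varepsilon)\langle-\nabla\mathcal L(J),u\rangle\ge\langle-\nabla\mathcal L(J),J/\|J\|\rangle.\tag{5}$$

Along the flow, $\mathcal L$ tends to its infimum $0$, so $\|J\|\to\infty$. Inequality (5) reads $(1+\varepsilon)\frac d{dt}\langle J,u\rangle\ge\frac d{dt}\|J\|$. Integrating yields $\liminf q(J,u)\ge1/(1+\varepsilon)$.

Likewise $\mathcal L(J_\gamma)\to0$. Since $-\nabla\mathcal L(J_\gamma)$ is a positive multiple of $J_\gamma$, (5) gives the same bound directly. ∎

### Checkpoint

- BM learning and implicit Unlearning both select the direction of $J_{\rm BM}$.
- By (4), a lower bound on $\|J_{\rm SVM}\|$ controls all three overlaps.

## 3 Low load: the equivalence

### 3.1 A limiting description of the SVM

For a $p\times N$ matrix $Y$, write $y_i^\mu=\sqrt N\,\xi_i^\mu Y_{\mu i}$. Let $J(Y)$ be the off-diagonal part of $\frac12(X^TY+Y^TX)$. For any couplings $J$ with fields $h$,

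$$\langle J(Y),J\rangle=\langle Y,XJ\rangle=\tfrac pN\operatorname{avg}(yh).\tag{6}$$

The $y_i^\mu$ play the role of Lagrange multipliers. The relevant operator is $\mathcal A_NY=\frac12(GY+XY^TX)$.

To take its limit we use a probability space carrying a random sign $\xi$ and countably many Gaussians, all independent. We need three spaces:

- $\mathcal H$, the centered square-integrable variables, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|_2$;
- $\mathcal H_1$, the closed linear span of the Gaussians;
- $\mathcal H_2$, the closed span of the Wick products of two or more Gaussians and of their products with $\xi$.

**Lemma 3.** *There is a self-adjoint operator $0\le\mathcal A\le4$ on $\mathcal H$, preserving polynomials, with these properties.*

*(a) Each $\mathcal A^k\xi$ lies in $\mathbb R\xi\oplus\mathcal H_1$. The spectral measure of $\xi$ is $\lambda\,\mu_\alpha(d\lambda)$.*

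*(b) Every unit vector $W\in\mathcal H_2$ has the same spectral measure $\nu$, with mean $1/2$ and $\nu(\{0\})=\alpha/2$. For bounded Borel $B$, the vector $B(\mathcal A)W-(\int B\,d\nu)W$ lies in $\mathcal H_1$ and is orthogonal to all $\mathcal A^k\xi$.*

*(c) There is a linear map from polynomials $Y\in\mathcal H$ to random $p\times N$ matrices $Y^N$, sending $\xi$ to $X$, such that:*

- *the entries of $\sqrt N(\mathcal A_NY^N-(\mathcal AY)^N)$ are uniformly $o(1)$;*
- *the row and column averages of $NY^N_{\mu i}Y'^N_{\mu i}$ are uniformly $(Y,Y')+o(1)$;*
- *if $\|(\xi Y-b)_-\|_2<\varepsilon$ for a constant $b$, then w.h.p. $(y-b)_-$ has root mean square below $\varepsilon$ on every row.*

The proof is in Appendix B. For $Y\in\mathcal H$, put

$$d=\alpha(Y,\xi),\qquad n^2=\alpha(Y,\mathcal AY)-d^2,\qquad h_Y=\xi\mathcal AY-d .$$

Suppose $Y$ is a polynomial. By (c), the diagonal entries of $X^TY^N$ are uniformly $d+o(1)$. Hence $\|J(Y^N)\|\to n$, and the fields of $J(Y^N)$ realize $h_Y$ up to a uniform $o(1)$ error. In particular $n^2\ge0$ on all of $\mathcal H$.

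**Lemma 4.** *(a) If $\xi Y\ge0$ and $n>0$, then $\|J_{\rm SVM}\|\ge d/n-o(1)$.*

*(b) If $h_Y\ge1$, then $\|J_{\rm SVM}\|\le n+o(1)$.*

*Proof.* Take a polynomial $\tilde Y$ within $\varepsilon$ of $Y$, and put $\tilde J=J(\tilde Y^N)$. Then $\|\tilde J\|\le n+K\sqrt\varepsilon$ w.h.p.

(a) The fields of $J_{\rm SVM}$ are at least $1$ and have bounded mean square. So (6) and Lemma 3(c) give

$$\langle\tilde J,J_{\rm SVM}\rangle\ge d-K\varepsilon .\tag{7}$$

Apply Cauchy–Schwarz and let $\varepsilon\to0$.

(b) The fields of $\tilde J$ are at least $1-v$, where $v\ge0$ has root mean square at most $K\varepsilon$ on every row. We must show that this violation is harmless.

The Kuhn–Tucker conditions give $J_{\rm SVM}=J(Z)$ for a matrix $Z$ with multipliers $z_i^\mu\ge0$ and $\frac pN\operatorname{avg}z=\|J_{\rm SVM}\|^2$. By (6),

$$\|J_{\rm SVM}\|\,\|\tilde J\|\ge\|J_{\rm SVM}\|^2-K\varepsilon\operatorname{avg}_\mu|Z_\mu|,\tag{8}$$

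where $Z_\mu$ is row $\mu$ of $Z$. It suffices to bound the last average by a constant.

Split a row into its $\varepsilon_0N$ largest entries and the rest, and apply Lemma 1(b) to the first part. This gives the Kashin-type inequality

$$|Z_\mu|\le K\big(|Z_\mu Q|+\operatorname{avg}_iz_i^\mu\big).$$

Next write $\frac12(X^TZ+Z^TX)=J_{\rm SVM}+\Lambda$, with $\Lambda$ diagonal and nonnegative. Since $XQ=0$, we have $Q\Lambda Q=-QJ_{\rm SVM}Q$. Also

$$N\|Q\Lambda Q\|^2=\sum_{i,j}\Lambda_{ii}\Lambda_{jj}Q_{ij}^2\ge c\sum_i\Lambda_{ii}^2 .$$

So $\|\Lambda\|\le K$. Finally, $X^TZQ=2(J_{\rm SVM}+\Lambda)Q$ and $G\succeq cI$, which give $\|ZQ\|\le K$.

Thus $\operatorname{avg}_\mu|Z_\mu|\le K$. Let $\varepsilon\to0$ in (8). ∎

### 3.2 Constructing nonnegative multipliers

Take a Borel function $0\le B\le1$ and a function $f$ with $\int\lambda f\,d\mu_\alpha=1$. Define

$$\delta=\int B\,d\nu,\qquad\rho=1-\delta=\Phi(a),\qquad\tau=\delta^{-2}\int B^2d\nu-1,$$

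$$s^2=\int\lambda f^2d\mu_\alpha-1,\qquad v=\rho\delta-\psi(a)\psi(-a).$$

Assume $0<\delta<1$, and abbreviate $\psi=\psi(a)$. The iteration in the next proof is in the spirit of Bolthausen's [13].

**Lemma 5.** *If*

$$\psi^2s^2+\tau v=\rho^2,\tag{9}$$

*there are a standard Gaussian $U\in\mathcal H_1$ and $W\in\mathcal H_2$ such that*

$$Y:=\xi(a+\xi U)_+=\psi\xi+\rho U+W=\psi f(\mathcal A)\xi+\delta^{-1}B(\mathcal A)W .\tag{10}$$

*Proof.* Expand $(a+g)_+=\sum_kc_kH_k(g)/\sqrt{k!}$ in Hermite polynomials. Then

$$c_0=\psi,\qquad c_1=\rho,\qquad\sum_kc_k^2=\rho+a\psi,\qquad\sum_kkc_k^2=\rho .$$

So $\Theta(x)=\sum_{k\ge2}c_k^2x^k$ satisfies $\Theta(1)=v$ and $\Theta'(1)=\rho\delta$. On the unit ball of $\mathcal H_1$ define

$$\mathcal N(V)=\sum_{k\ge2}c_k\,\xi^{k+1}\,{:}V^k{:}/\sqrt{k!}\ \in\mathcal H_2 .$$

The Wick powers give $(\mathcal N(V),\mathcal N(V'))=\Theta((V,V'))$. Starting from $V_0=0$, iterate

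$$V_{j+1}=\rho^{-1}\big[\psi(f(\mathcal A)-1)\xi+(\delta^{-1}B(\mathcal A)-1)\mathcal N(V_j)\big].$$

By Lemma 3(a,b), the two terms lie in $\mathcal H_1$ and are orthogonal. Moreover

$$(V_{j+1},V_{k+1})=T((V_j,V_k)),\qquad T(x)=\frac{\psi^2s^2+\tau\Theta(x)}{\rho^2}.$$

By (9), $T(1)=1$, so the iterates stay in the unit ball. Since $B^2\le B$, we have $\tau\le\rho/\delta$ and hence $T'(1)\le1$.

The map $T$ is either constant or increasing and strictly convex. So $T(x)>x$ on $[0,1)$, and $T^j(0)\uparrow1$. Since $(V_j,V_k)=T^{\min(j,k)}(0)$, the sequence converges to a unit vector $U$. Take $W=\mathcal N(U)$. ∎

We use the functions $f_m(\lambda)=1/(m(\theta+\lambda))$, where $\theta\ge0$ and $m=\int\lambda(\theta+\lambda)^{-1}d\mu_\alpha\in(0,1]$. They correspond to the dreaming kernels of [9]. The Marchenko–Pastur equation reads $\theta=(1-m)(1-\alpha m)/m$. Differentiating it gives

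$$s^2=\frac{\alpha m^2}{1-\alpha m^2},\qquad\int\lambda^2f_m^2\,d\mu_\alpha-\alpha=\frac{(1-\alpha m)^2}{1-\alpha m^2}.\tag{11}$$

### 3.3 Proof of (ii) and of the first half of (i)

Let $B$ be the indicator of $\{0\}$. Then $\delta=\alpha/2$ and $\tau=\rho/\delta$, and (9) becomes $s^2=\sigma^2$. We claim that some $Y$ with $\xi Y\ge0$ satisfies

$$Y\in f_{m_*}(\mathcal A)\xi+\ker\mathcal A .$$

If $\sigma^2\le\alpha/(1-\alpha)$, apply Lemma 5 to $f_{m_*}$ and divide by $\psi$.

Otherwise $m_*=1$ and $f_{m_*}=1/\lambda$. Put $r=\sigma^{-1}\sqrt{\alpha/(1-\alpha)}<1$. Apply Lemma 5 to $f=1+(1/\lambda-1)/r$, obtaining $Y'$, and take $Y=rY'/\psi+(1-r)\xi$.

In both cases $d=\alpha$, and (11) gives $n^2=\alpha(1-\alpha m_*)^2/(1-\alpha m_*^2)$. By Lemma 4(a),

$$\|J_{\rm SVM}\|\ge\frac{\sqrt{\alpha(1-\alpha m_*^2)}}{1-\alpha m_*}-o(1)=\omega(\alpha)\|J_{\rm PI}\|-o(1).$$

Together with (4), this proves (ii), and (i) for $\alpha\le\alpha_1$.

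It remains to check that $\alpha_1$ is unique. Let $L(a)=\mathbb E[g-a\mid g>a]$, so that $\sigma^2=L(a)/L(-a)$. We have $-L'(a)=\operatorname{Var}(g\mid g>a)\le\min\{1,L(a)^2\}$ by log-concavity, and $L(-a)\ge a$. With $\alpha=2\Phi(-a)$ and $a>0$,

$$\frac d{da}\log\frac{(1-\alpha)\sigma^2}{\alpha}\ge\Big(\frac1a-\frac a2\Big)+(a+L(a))-L(a)-\frac1a=\frac a2 .$$

The four terms come from $1-\alpha$, $1/\alpha$, $L(a)$ and $1/L(-a)$, respectively. So the ratio increases from $0$ to $\infty$ with $a$, and crosses $1$ exactly once.

### Checkpoint

- Coupling symmetry gives $\mathcal A$ a kernel, along which the multipliers can move without changing $J$.
- Up to $\alpha_1$, this freedom makes all multipliers of the PI network nonnegative. The BM is then squeezed between two networks that coincide.

## 4 High load: the breakdown

### 4.1 The SVM above $\alpha_1$

As an auxiliary step we need the SVM itself. Let $\alpha>\alpha_1$. Take $B(x)=\theta/(\theta+x)$ and $f=f_m$, with the same $\theta>0$.

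As $\theta\to0$, the left side of (9) exceeds the right side, because $\alpha/(1-\alpha)>\sigma^2$. At $\theta=8$ we have $\rho\le1/16$, $\psi\le\rho$ and $s^2\le1/63$. Also

$$\tau v\le\frac{4\rho}{\theta\delta^2}\,\rho\delta\le\frac8{15}\rho^2 ,$$

so the inequality is reversed. By continuity, (9) holds for some $\theta\in(0,8)$.

For this $\theta$, (10) reads $(\theta+\mathcal A)Y=\psi\xi/m+\theta W/\delta$. We also have

$$W/\delta-Y=(\rho/\delta)(W-\delta U)-\psi\xi,\qquad\xi(W-\delta U)=(a+\xi U)_--\psi(-a).$$

Consequently, for a constant $k$,

$$h_Y=k+\frac{\theta\rho}\delta\,(a+\xi U)_- .\tag{12}$$

Since $\xi Y=(a+\xi U)_+$, it follows that $n^2=\alpha\,\mathbb E[\xi Yh_Y]=kd$, where $d=\alpha\psi$.

The two terms on the right of (10) lie in orthogonal invariant subspaces. Dropping the second one and using (11),

$$\frac nd\ge\frac{1-\alpha m}{\sqrt{\alpha(1-\alpha m^2)}}\ge\frac1{2\sqrt{1+s^2}} .\tag{13}$$

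In particular $k>0$. Apply Lemma 4(a) to $Y$ and Lemma 4(b) to $Y/k$. This gives $\|J_{\rm SVM}\|\to d/n$. Then (7) shows that

$$\|J_{\rm SVM}/\|J_{\rm SVM}\|-\tilde J/n\|\ \text{ is arbitrarily small w.h.p. when $\varepsilon$ is small.}\tag{14}$$

By (6), $\langle\tilde J,J_{\rm PI}\rangle=d+O(\varepsilon)$, so $q(J_{\rm SVM},J_{\rm PI})$ converges. The limit is not $1$, because the fields (12) are nonconstant while those of $J_{\rm PI}$ are asymptotically constant. This completes (i).

Now let $\alpha\ge1/2$. Then $\frac1{24}\le\rho\le\frac34$, so $|a|\le K$. Equation (9) gives $s^2\le K$. By (13), uniformly in $\alpha$,

$$\kappa(J_{\rm SVM})\ge c\ \text{ w.h.p.},\qquad n\ge c .\tag{15}$$

### 4.2 Ground states force a small margin

Put $M(J)=N^{-1}\max_SS^TJS$. The memories are ground states exactly when $M(J)=\langle J,C\rangle$. Write $t=1-\alpha$.

**Proposition 6.** *There are absolute constants $c_0,K$ such that, for small $t$ and $\eta=e^{-c_0/t}$, w.h.p. every $J$ with $\|J\|=1$ and $M(J)-\langle J,C\rangle\le\eta$ has $\langle J,C\rangle\le K\sqrt t$.*

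The input is the following lemma, proved in Appendix C. It says that the covariance of non-binary data can almost be reproduced by binary spins.

**Lemma 7.** *There is an absolute $c_0>0$ with the following property, for small $t$ and $\eta=e^{-c_0/t}$. Let $A$ be $p_1\times N$, with $p_1/N\to1-2t$ and i.i.d. symmetric subgaussian entries of variance one. Then, uniformly in $\|J\|\le1$,*

$$\langle J,A^TA/p_1\rangle\le(1+\eta)^2M(J)+o(1).$$

*Proof of Proposition 6.* Split $\Xi$ into $\Xi_1$ and $\Xi_2$, with $p_1=p-p_2$ and $p_2=\lfloor tN\rfloor$ rows. Let $C_j=\Xi_j^T\Xi_j/p_j$. Define

$$\mathcal K=\{J:\|J\|\le1,\ M(J)-\langle J,C_1\rangle\le2\eta\},\qquad F(H)=\max_{J\in\mathcal K}\langle J,H\rangle .$$

The function $F$ depends only on $\Xi_1$. It is convex and positively homogeneous, and $0\le F(H)\le\|H\|$.

Any $J$ as in the statement lies in $\mathcal K$ and satisfies $\langle J,C\rangle\le M(J)\le\langle J,C_2\rangle+2\eta/t$. It therefore suffices to prove $F(H)\le K\sqrt t$ for $H=C_2-I$.

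*Step 1: a Gaussian direction.* Let $\Gamma$ be an independent standard Gaussian matrix. Apply Lemma 7 to $A=(\Xi_1+\sqrt\eta\,\Gamma)/\sqrt{1+\eta}$. For $J\in\mathcal K$ we have $M(J)\le K$, so w.h.p.

$$2\sqrt\eta\,\langle J,\Xi_1^T\Gamma/p_1\rangle\le(1+\eta)^3M(J)-\langle J,C_1\rangle+K\eta\le K\eta .$$

The norm $\|\Xi_1^T\Gamma/p_1\|$ has bounded second moment. Hence, w.h.p. over $\Xi_1$,

$$\mathbb E_\Gamma F(\Xi_1^T\Gamma/p_1)\le K\sqrt\eta .\tag{16}$$

From now on, expectations are conditional on $\Xi_1$.

*Step 2: the small eigenvalues.* Let $\Pi_0$ project onto the eigenvectors of $C_1$ with eigenvalue below $t^2$, and let $\Pi_1=I-\Pi_0$. Delete $\lceil4tN\rceil$ columns of $\Xi_1$. By Bai–Yin, what remains has smallest singular value above $t\sqrt{p_1}$. Hence $\operatorname{rank}\Pi_0\le\lceil4tN\rceil$, and

$$\mathbb E\|\Pi_0H\Pi_0\|^2\le\frac{\mathbb E|\Pi_0\xi^p|^4}{Np_2}\le Kt .$$

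Because $J$ and $H$ are symmetric,

$$F(H)\le\|\Pi_0H\Pi_0\|+F\big(\Pi_1H(I+\Pi_0)\big).$$

*Step 3: comparison.* Let $D$ be a diagonal matrix of independent fair $0/1$ entries. Then $p_2H=4\,\mathbb E_D[D\Xi_2^T\Xi_2(I-D)]$.

The block inside the expectation has the same law as $D\Xi_2^T\Xi_2'(I-D)$, where $\Xi_2'$ is an independent copy. That block is a conditional expectation of $\Xi_2^T\Xi_2'$. Also, $\Xi_2'$ can be realized as a conditional expectation of $\sqrt{\pi/2}\,\Gamma'$ with $\Gamma'$ standard Gaussian, and $\Gamma'\Pi_0$ is a conditional expectation of $\Gamma'$. Jensen's inequality therefore gives

$$\mathbb EF\big(\Pi_1H(I+\Pi_0)\big)\le\frac K{p_2}\,\mathbb EF(\Pi_1\Xi_2^T\Gamma').$$

The columns of the last matrix have covariance

$$\Pi_1\Xi_2^T\Xi_2\Pi_1\preceq\frac{\|\Xi_2\|_{\rm op}^2}{t^2p_1}\,\Xi_1^T\Xi_1 .$$

Enlarging a Gaussian covariance increases the expectation of a convex function. So (16) bounds the last expression by $K\sqrt\eta/t^2$. Altogether $\mathbb EF(H)\le K\sqrt t$.

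*Step 4: concentration.* Let $J$ attain $F(H)$. Flipping the entry $(\mu,i)$ of $\Xi_2$ lowers $F$ by at most $4|(J\xi^\mu)_i|/(Np_2)$. The squares of these bounds sum to at most $16\|\Xi_2\|_{\rm op}^2/(Np_2^2)$. The one-sided Efron–Stein inequality gives $\operatorname{Var}F(H)\to0$. ∎

### 4.3 Proof of (iii)

Apply Proposition 6 to $\hat J=J_{\rm BM}/\|J_{\rm BM}\|$. Its mean field is at most $K\sqrt t$. Hence $\kappa(J_{\rm BM})\le K\sqrt t$ and $\|J_{\rm BM}\|\ge1/(K\sqrt t)$.

By (4), this gives $q(J_{\rm BM},J_{\rm PI})\ge c$. The lower bound on $\kappa(J_{\rm BM})$ follows from $\|J_{\rm BM}\|\le\|J_{\rm PI}\|+o(1)$. The lower bound on $q(J_{\rm BM},J_{\rm SVM})$ follows from (ii).

By (15), the normalized SVM has mean field at least $c>K\sqrt t$. So it violates the hypothesis of Proposition 6, and its memories lie on average more than $\eta N/2$ above the ground state.

For the upper bound on the overlap, recall that $\xi Y=(a+\xi U)_+$ with $|a|\le K$. Thus $\|(\xi Y-L)_+\|_2\le Ke^{-cL^2}$ for $L\ge1$.

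Approximate $\xi(\xi Y-L)_+$ by a polynomial and use Lemma 3(c). The multipliers of $\tilde J$ are then at most $L$ plus a term of root mean square at most $Ke^{-cL^2}+K\varepsilon$. The fields of $\hat J$ are nonnegative, with mean at most $K\sqrt t$ and bounded mean square. By (6),

$$\langle\tilde J,\hat J\rangle\le KL\sqrt t+Ke^{-cL^2}+K\varepsilon .$$

Take $L=K\sqrt{\log(1/t)}$, let $\varepsilon$ be small, and apply (14) and (15). ∎

### Checkpoint

- Near $\alpha=1$, no symmetric network has both the memories as ground states and a margin much larger than $\sqrt{1-\alpha}$.
- The BM keeps the ground states and the SVM keeps the margin, so they become nearly orthogonal.

## 5 Summary & Conclusions

- The equivalence proposed in [1] between the BM and the SVM is asymptotically exact for $\alpha\le\alpha_1$. It includes implicit thermal Unlearning.
- In that range the common network is the pseudo-inverse one, which [1] treats as a different outcome of learning.
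- Overlaps above 90% at $\alpha=0.3,0.5,0.7$ hold in the thermodynamic limit.
- The equivalence is false near $\alpha=1$. There the SVM memories are lifted by an extensive energy, as [1] anticipated.

## 6 Discussion & Future perspectives

Three questions are not settled here. First, the Unlearning covered by the Theorem is the implicit equilibrium step (2). The original rule of [2], based on zero-temperature relaxation from random states, is not analyzed.

Second, $\alpha_1$ is sharp for the threefold coincidence only. The BM and the SVM may continue to agree with each other above it. The load at which they first separate lies in $[\alpha_1,\alpha_2]$, and we do not compute $\alpha_2$.

Third, the training time tends to infinity before $N$ does, and we give no bound on it.

## Appendix A: The energy gap of the pseudo-inverse network

We use the following consequence of Rudelson and Vershynin's theorem [14]. If $k/n\le y<1$, an $n\times k$ random sign matrix has smallest singular value at least $c_y\sqrt n$, except with probability $e^{-c_yn}$. The division into nearly sparse and spread vectors below is also theirs. Let $a_i$ be the columns of $\Xi$.

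**(a)** The $\{i,j\}$ block of $Q$ is the inverse of $I_2+(a_k^TRa_l)_{k,l\in\{i,j\}}$, where $R=(\sum_{k\ne i,j}a_ka_k^T)^{-1}$. Uniformly in $i,j$, we have $\|R\|_{\rm op}\le K/N$, and interlacing gives $\operatorname{tr}R\to\alpha/(1-\alpha)$. The Hanson–Wright inequality and a union bound finish the proof.

**(b)** Choose $\varepsilon_0$ so small that the singular value bound holds simultaneously after deleting any $\varepsilon_0N$ columns. For $z$ supported on the deleted set and any $w$,

$$|z-\Xi^Tw|\ge\max\{c\sqrt N|w|,\ |z|-2\sqrt N|w|\}\ge c'|z| .$$

Minimize over $w$.

**(c)** A state at Hamming distance $k\ge1$ from $\mathcal M$ has $|QS|^2=4|Qz|^2$, where $z$ has $k$ nonzero entries, all $\pm1$. Part (a) handles bounded $k$, and part (b) handles the remaining $k\le\varepsilon_0N$.

It remains to exclude $k>\varepsilon_0N$ together with $|QS|\le\eta\sqrt N$, for a small $\eta>0$. Write $PS=\Xi^Tw$. Then $|w|\le K$, and $w$ is at distance at least some $\varepsilon_1>0$ from the signed coordinate vectors. Also

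$$D(w):=N^{-1}\sum_i(|a_i\cdot w|-1)^2\le\eta^2 .$$

The function $\sqrt D$ is $2$-Lipschitz w.h.p. Fix a small $r>0$, and take $\eta\le r$.

*Suppose $w$ is within $r$ of a vector with at most $rN$ nonzero entries.* A net of size $e^{Kr\log(1/r)N}$ then contains a point $v$ within $2r$ of $w$, and $D(v)\le25r^2$. For fixed $v$,

$$\mathbb E((a_i\cdot v)^2-1)^2=(|v|^2-1)^2+2\Big(|v|^4-\sum_\mu v_\mu^4\Big).$$

This is bounded below, since $v$ is at distance at least $\varepsilon_1/2$ from the signed coordinate vectors. The Paley–Zygmund and Chernoff inequalities give $\mathbb P(D(v)\le c_1)\le e^{-c_1N}$, with $c_1$ independent of $r$. For small $r$ the union bound tends to zero.

*Otherwise*, take an $\eta$-net of the remaining vectors, of size at most $(K/\eta)^p$. Removing the $rN$ largest entries of a net point $v$ leaves a vector of norm at least $r$, with entries at most $K/\sqrt{rN}$. By Berry–Esseen, for large $N$,

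$$\mathbb E\exp\big(-(|a_i\cdot v|-1)^2/\eta^2\big)\le K\eta/r .$$

Hence $\mathbb P(D(v)\le9\eta^2)\le(K\eta/r)^N$. The union bound is $(K_r\eta^{1-\alpha})^N$, which tends to zero for small $\eta$. ∎

## Appendix B: Diagrams and the limiting operator

Expansions in injective graph sums go back to Janson. They were used for iterative algorithms by Jones and Pesenti, and for ellipsoid fitting by de la Cerda et al. [12]. We derive the version needed for Lemma 3.

**Diagrams.** A diagram $\mathsf D$ is a simple bipartite graph of memory and neuron vertices, with a left and a right terminal. Every vertex must lie on a simple path between the terminals. Set

$$Z_{\mathsf D}(a,b)=N^{-(|V|-1)/2}\sum_\phi\prod_{\text{edges }(\mu,i)}\xi^{\phi(\mu)}_{\phi(i)},$$

where $\phi$ runs over injective labelings that send the terminals to $a$ and $b$. A single edge gives $X$. We also allow a single vertex, which gives $I$. Non-isomorphic diagrams give orthogonal entries.

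We use one counting rule. *An injective sum over $k$ non-terminal vertices, $j$ of them isolated, has $L^2$ norm $O(N^{(k+j)/2})$.* Indeed, two labelings are correlated only if they have the same edge set. All degrees are bounded, so Bonami's inequality gives the same bound in every $L^r$. Errors of order $N^{-1/2}$ are therefore uniformly $o(1)$ over polynomially many indices.

**Multiplication.** Consider $XZ_{\mathsf D}$ or $X^TZ_{\mathsf D}$. If the new row index is outside the image of $\phi$, we obtain $\mathsf D$ with an edge attached to its left terminal $l$.

Otherwise the row index equals $\phi(v)$ for some vertex $v$, which becomes the left terminal, and the edge $\{v,l\}$ is toggled. By the counting rule this term has norm $O(N^{-1/2})$ in $L^2$, unless $l$ becomes isolated.

That exception occurs exactly when $l$ has degree one and $v$ is its neighbour. Summing over the label of $l$ then gives $\mathsf D$ with this edge removed. The coefficient is $1$ if $l$ is a neuron and $\alpha$ if it is a memory, up to $O(1/N)$.

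Transposition reverses a diagram. Since $\|X\|_{\rm op}$ is bounded with exponential tails, errors stay $O(N^{-1/2})$ under further multiplications. Thus $\mathcal A_N$ acts on diagrams by fixed linear rules, up to such errors.

**Entries.** Consider diagrams with a memory on the left and a neuron on the right, and put $z_{\mathsf D}=\sqrt NZ_{\mathsf D}(\mu,i)$. Call $\mathsf D$ *primitive* if its terminals are non-adjacent and its interior is connected. Every diagram is a parallel composition of primitives and possibly the single edge. Multiplying by $\xi_i^\mu$ toggles that edge.

Let $\mathsf D'$ be primitive. Expand $z_{\mathsf D}z_{\mathsf D'}$ according to which interior vertices coincide. A term with $k$ identifications and $j$ resulting isolated vertices has size $O(N^{(j-k)/2})$, and $j\le k$.

Equality requires all edges at the identified vertices to cancel. Since the interior of $\mathsf D'$ is connected, either nothing is identified, or $\mathsf D'$ is matched with a whole component of $\mathsf D$. Hence

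$$z_{\mathsf D}z_{\mathsf D'}=z_{\mathsf D\parallel\mathsf D'}+r\operatorname{Var}(z_{\mathsf D'})\,z_{\mathsf D\setminus\mathsf D'}+O_{L^2}(N^{-1/2}),$$

where $r$ counts the components of $\mathsf D$ isomorphic to $\mathsf D'$.

This is the recursion for Wick products. So the primitives converge in moments to independent Gaussians, independent of $\xi=\xi_i^\mu$. General diagrams correspond to their Wick products, possibly multiplied by $\xi$.

This defines $\mathcal H$ and the map $Y\mapsto Y^N$. The multiplication rules define $\mathcal A$ on polynomials. It inherits symmetry and the bounds $0\le\mathcal A\le4$ from $\mathcal A_N$, so it extends to $\mathcal H$.

**Proof of (c).** The first assertion is the multiplication rule, since all entries of the error have the same law.

A row or column average of $z_{\mathsf D}$ is $O(N^{-1/2})$ by the counting rule. By the Wick recursion, the row and column averages of any polynomial therefore converge uniformly to its expectation. This gives the second assertion.

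For the third, put $R=\xi Y-b$. Polynomials are dense in $L^4$, so some polynomial $R'$ has $\|R-R'^2\|_2<\varepsilon$. Now use $R_-\le|R-R'^2|$ and average the polynomial $(R-R'^2)^2$.

**Proof of (a).** We have $\mathcal A_N^kX=G^kX$. This expands into paths, and every path longer than one edge is primitive. Finally $(\xi,\mathcal A^k\xi)=\lim p^{-1}\operatorname{tr}G^{k+1}$.

**Proof of (b).** A basis diagram $\mathsf D$ of $\mathcal H_2$ has both terminals of degree at least two. The removal rule therefore never enters it. Powers of $\mathcal A$ only attach paths to $\mathsf D$ or to its reversal, with coefficients independent of $\mathsf D$.

Every resulting diagram other than $\mathsf D$ is primitive and is not a path. It determines $\mathsf D$, its orientation and the attached lengths. Its squared norm is that of $\mathsf D$ times $\alpha$ for each added memory vertex.

It follows that $(\mathcal A^jW,\mathcal A^kW')=(W,W')\int x^{j+k}d\nu$ on $\mathcal H_2$, for a single measure $\nu$. The assertion about $B(\mathcal A)W$ follows for polynomials $B$, and then for general $B$ by approximation in $L^2(\nu)$.

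To identify $\nu$, replace $\mathsf D$ by an edge of a second colour, representing an independent copy $X'$ of $X$. The same rules apply, and

$$\mathbb E\langle X',\mathcal A_N^kX'\rangle=N^{-2}\,\mathbb E\operatorname{Tr}\mathcal A_N^k .$$

So $\nu$ is the limiting eigenvalue distribution of $\mathcal A_N$.

The kernel of $\mathcal A_N$ is $\{AX:A^T=-A\}$, a fraction $\alpha/2+o(1)$ of the space. Its other eigenvalues are the nonzero numbers $(\lambda_j+\lambda_k)/2$, $j\le k$, where the $\lambda_j$ are the eigenvalues of $X^TX$. These stay bounded away from zero, and their sum is $(N+1)p/2$. Hence $\nu(\{0\})=\alpha/2$ and $\nu$ has mean $1/2$. ∎

## Appendix C: The second moment calculation

We prove Lemma 7 with a two-replica calculation of the kind used for the symmetric binary perceptron [15].

Choose a smooth even probability density, supported on $1-\eta\le|u|\le1+\eta$, with second moment one and height at most $K/\eta$. Let $\varphi$ be its ratio to the standard Gaussian density. The Hermite expansion of $\varphi-1$ contains only even degrees, starting at four. For standard Gaussians $g,g'$ with correlation $q$, put $r(q)=\mathbb E\varphi(g)\varphi(g')\ge1$.

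**The Gaussian bound.** We claim that, for a suitable $c_0$, small $t$ and every $\beta\in[1-3t,1]$,

$$(1-q^2)^{\beta/2}r(q)\le e^{-cq^2}\qquad(|q|<1).\tag{17}$$

By evenness take $q\ge0$. Mehler's formula and $u^2+u'^2\ge2|uu'|$ give

$$r(q)\le\frac{B_\eta(q)}{\sqrt{1-q^2}},\qquad B_\eta(q)=\tfrac12\Big(e^{(1+\eta)^2q/(1+q)}+e^{-(1-\eta)^2q/(1-q)}\Big).$$

In particular $r(1/2)\le K$. The Hermite expansion then gives $r(q)\le1+Kq^4$ for $q\le1/2$. This proves (17) on an interval $[0,q_0]$ with $q_0$ absolute.

Next, $B_0(q)=e^{-qy}\cosh y$ with $y=q/(1-q^2)$. For $0<q^2<1/2$, this is below $1$, because $\cosh y\le e^{y^2/2}$ and $y<2q$. For $q^2\ge1/2$, it is at most $(e^{1/2}+e^{-2})/2<1$. So $B_\eta\le e^{-b}$ on $[q_0,1)$, for an absolute $b>0$ and small $\eta$.

We also have $r\le\sup\varphi\le K/\eta$. Taking the geometric mean of the two bounds on $r$, with weights $\beta$ and $1-\beta$,

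$$(1-q^2)^{\beta/2}r(q)\le e^{-b/2}(K/\eta)^{3t}.$$

With $c_0=b/24$, the right side is at most $e^{-b/4}$ for small $t$. This proves (17).

**Non-Gaussian entries.** From now on $t$ is fixed, and implied constants may depend on it and on the entry law. Let $a_i$ be the columns of $A$, and let $\epsilon=(\log N)^2/N$. Call a unit vector $w\in\mathbb R^{p_1}$ *good* if $\max_\mu w_\mu^2\le\epsilon$. A uniform $w$ fails to be good with superpolynomially small probability.

Take good $w,w'$ with $w\cdot w'=q$, and put $v_\mu=(w_\mu,w'_\mu)$. For smooth $\Psi$ with bounded derivatives,

$$\mathbb E\Psi(a_i\cdot w,a_i\cdot w')=\mathbb E\Psi(g,g')+\frac{\mathbb EA_{11}^4-3}{24}\sum_\mu\mathbb E(v_\mu\cdot\nabla)^4\Psi(g,g')+O(\epsilon^2).$$

To see this, replace the summands by Gaussians one at a time and expand to sixth order. Odd moments vanish, and the remainders total $O(\sum_\mu|v_\mu|^6)=O(\epsilon^2)$. In the fourth-order terms, whose total weight is $O(\epsilon)$, replacing the hybrid sum by $(g,g')$ costs a further factor $O(\epsilon)$.

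First, this gives $\bar\varphi(w):=\mathbb E\varphi(a_i\cdot w)=1+O(\epsilon)$. Next take $\Psi=(\varphi-1)\otimes(\varphi-1)$. Each fourth-order term is Lipschitz in $q$. It vanishes at $q=0$, because $\mathbb E(\varphi-1)^{(j)}(g)=0$ for $j\le3$. Hence

$$\tilde r:=\frac{\mathbb E\,\varphi(a_i\cdot w)\varphi(a_i\cdot w')}{\bar\varphi(w)\bar\varphi(w')}=r(q)+O(|q|\epsilon+\epsilon^2).\tag{18}$$

**The weighted measure.** Let $dw$ be the uniform probability measure on the sphere, and define

$$\Omega(w)=\mathbf 1_{w\text{ good}}\prod_i\frac{\varphi(a_i\cdot w)}{\bar\varphi(w)},\qquad Z=\int\Omega\,dw,\qquad T=\int\Big(ww^T-\frac I{p_1}\Big)\Omega\,dw .$$

For good pairs, $\mathbb E\,\Omega(w)\Omega(w')=\tilde r^N$. If $q^2\le\epsilon$, then (18) and $r=1+O(q^4)$ give $\tilde r^N=1+O(N^{-1/3})$.

The overlap $q$ has density at most $K\sqrt N(1-q^2)^{(p_1-3)/2}$. By (17) and (18), its product with $\tilde r^N$ is at most

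$$K\sqrt N\exp\big(-cNq^2+O(|q|\log^2N)+o(1)\big).$$

So the region $q^2>\epsilon$ contributes a superpolynomially small amount.

It follows that $\mathbb EZ\to1$ and $\mathbb EZ^2\to1$, so $Z\to1$ in probability. Since $q^2-1/p_1$ has mean zero and mean absolute value $O(1/N)$,

$$\mathbb E\operatorname{tr}T^2=\iint\Big(q^2-\frac1{p_1}\Big)\big(\mathbb E\,\Omega(w)\Omega(w')-1\big)\,dw\,dw'=O(N^{-4/3}).$$

Under the probability measure $\Omega\,dw/Z$, the vector $u=A^Tw$ has second moment matrix $A^TA/p_1+A^TTA/Z$. Since $\|A\|_{\rm op}^2=O(N)$, the last term has norm $O(N^{-1/6})$ in probability.

Every $u$ in the support lies in $[-1-\eta,1+\eta]^N$. Because $J$ has zero diagonal, $u^TJu$ is affine in each coordinate. Hence $u^TJu\le(1+\eta)^2NM(J)$. Averaging this inequality proves Lemma 7. ∎
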